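# Edge subdivision to H-free graphs: a bounded-degree dichotomy, tight exponential bounds, and finite families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piecyk and Sandeep determined for which graphs $H$ it is NP-complete to make a graph induced-$H$-free by $k$ edge subdivisions. In these cases they excluded time $2^{o(k)}n^{O(1)}$ under the Exponential Time Hypothesis (ETH). We show that every NP-complete case is APX-hard and has no $2^{o(n+k)}$ algorithm under ETH. We give the complete dichotomy for inputs of bounded degree, where the boundary is different, with an optimal $2^{o(n+m)}$ lower bound on the hard side. Finally, we extend hardness from single graphs to every finite family that contains no forest, both for subdivision and for edge deletion.

## 1. Introduction

Let $\mathcal F$ be a fixed nonempty finite family of nonempty graphs. A graph is *$\mathcal F$-free* if it has no induced subgraph isomorphic to a member of $\mathcal F$. The problem **$\mathcal F$-free Subdivision** asks whether a graph with $n$ vertices and $m$ edges can be made $\mathcal F$-free by at most $k$ edge subdivisions. **$\mathcal F$-free Edge Deletion** is defined analogously.

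A vertex is *branching* if it has degree at least three. A *subdivided star* is a tree with at most one branching vertex. A *subdivided bistar* is a tree with exactly two branching vertices, joined by its *central edge*. We say that $H$ has

- **type I** if all its components are subdivided stars or bistars, with at most one bistar;
- **type II** if all its components are subdivided stars or bistars, with at least two bistars;
- **type III** otherwise.

### Previous results

Piecyk and Sandeep [PS] proved that $H$-free Subdivision is polynomial for type I. For types II and III they proved that it is NP-complete and has no $2^{o(k)}n^{O(1)}$ algorithm under ETH. Their hard instances have unbounded degree and superlinear size. To our knowledge this is the best previous result.

For edge deletion, Aravind, Sandeep and Sivadasan [ASS] classified single induced patterns and asked about finite families. For patterns that need not be induced, Alon, Shapira and Sudakov [AShS] proved hardness for families with no bipartite member. Gishboliner and Honest [GH] recently proved it for every *single* graph containing a cycle, settling a conjecture of Gishboliner, Levanzov and Shapira. Bliznets et al. [BCKP] proved strong inapproximability for particular patterns, such as 3-connected graphs with at least two nonedges.

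### New results

We use *APX-hard* to mean that estimating the optimum within some factor $1+\varepsilon$ is NP-hard. We call a problem *VC-hard* if, for all $\rho\ge1$ and $\varepsilon>0$, a polynomial-time factor-$\rho$ estimate of its optimum yields a polynomial-time factor-$(\rho+\varepsilon)$ estimate of the vertex cover number.

**Theorem 1.** Consider $H$-free Subdivision.

- **(a)** If $H$ has type III, there is a constant $\Delta$ such that, on graphs of maximum degree at most $\Delta$, the problem is NP-complete, is APX-hard, and has no $2^{o(n+m+k)}$ algorithm under ETH.
- **(b)** If $H$ has type I or II, then for every fixed $\Delta$ the problem is polynomial on graphs of maximum degree at most $\Delta$.
- **(c)** If $H$ has type II, then on general graphs the problem is NP-complete and VC-hard, and has no $2^{o(n+k)}$ algorithm under ETH.

**Theorem 2.** Suppose that no member of $\mathcal F$ is a forest. Then both $\mathcal F$-free Subdivision and $\mathcal F$-free Edge Deletion satisfy the conclusion of Theorem 1(a). On general graphs both are VC-hard.

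Theorem 1 strengthens every hard case of [PS], and its proof uses none of their hardness results. The bound in (a) is optimal, because time $2^{O(m)}n^{O(1)}$ suffices.

Forbidding a subgraph is the same as forbidding all its spanning supergraphs as induced subgraphs. Hence Theorem 2 also extends [GH] from single graphs to finite families.

Under the Unique Games Conjecture, VC-hardness excludes every approximation factor below 2 [KR]. A recent preprint [O] announces this hardness for Vertex Cover without the conjecture. The factor 2 is best possible for Theorem 2 as a whole, since $\mathcal F=\{K_3\}$ has a 2-approximation [Kr].

### Ideas taken from earlier work

Choosing an extremal obstruction follows the strategy of Lewis and Yannakakis [LY] for vertex deletion. Gluing copies of a pattern along the edges of a star is classical; see [GH]. Stripping a tree down to a star or double star appears in [ASS]. From [PS] we take the persistence of bistars, pendant gadgets that absorb distances, and joining gadgets along nonedges. The main new tools are the order on graphs in Section 3 and the uniform reduction for trees in Section 4.

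## 2. Preliminaries

Let $h$ be the largest order of a member of $\mathcal F$. Implicit constants depend only on $\mathcal F$. The *cost* of a modification is its number of operations. An original edge is *touched* if it is subdivided or deleted. An induced subgraph with no touched edge survives. Two subgraphs are *anticomplete* if they are disjoint and no edge joins them.

As observed in [PS], no edge needs more than $h$ subdivisions: a set of at most $h$ vertices misses a vertex of a path with $h$ internal vertices, and the path can be lengthened there. This gives membership in NP and the $2^{O(m)}n^{O(1)}$ algorithm.

Write $\mathrm{vc}(Q)$ for the vertex cover number. On graphs of maximum degree three, Vertex Cover is NP-hard and APX-hard [AK], and has no $2^{o(n)}$ algorithm under ETH [IPZ, JS]. We assume that these subcubic graphs have no isolated vertices, so $\mathrm{vc}(Q)\ge |V(Q)|/6$. Subdividing an edge twice increases $\mathrm{vc}$ by exactly one [P].

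The next lemma reduces our task to one component. It holds for both operations.

**Lemma 3.** Let $C$ be a component of some $H\in\mathcal F$, and let $R$ be the union of the components of $H$ not isomorphic to $C$. Let $s\ge1$ be a fixed integer. Suppose that from a subcubic $n$-vertex graph $Q$ we can compute, in polynomial time, a graph $G$ of order $O(n)$ and maximum degree $O(1)$ and an integer $0\le k_0=O(n)$, such that the following hold for $k^*=k_0+s\cdot\mathrm{vc}(Q)$.

- **(Y)** There is a modification $G'$ of cost $k^*$ such that every disjoint union of copies of $G'$ and $R$ is $\mathcal F$-free.
- **(N)** If a modification $G'$ has cost $k$, and $G'-W$ is $C$-free for a vertex set $W$, then $k\ge k^*-O(|W|)$.

Then the conclusion of Theorem 1(a) holds for $\mathcal F$.

*Proof.* Take $N$ disjoint copies of $G$ and $N(k_0+sn)+1$ copies of $R$. By (Y), the optimum satisfies $\mathrm{OPT}\le Nk^*$.

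An optimal solution therefore leaves a copy of $R$ untouched. Hence a maximal collection of pairwise anticomplete induced copies of $C$ in the modified copies of $G$ has fewer than $h$ members. Its closed neighbourhood has size $O(1)$ and meets every induced $C$ in those copies. Summing (N) over the copies gives $\mathrm{OPT}\ge Nk^*-\gamma$, where the constant $\gamma$ does not depend on $N$.

Fix a constant $N>\gamma$. Then $\mathrm{vc}(Q)\le p$ if and only if $\mathrm{OPT}\le N(k_0+sp)$. The instance has bounded degree, and its size and budget are $O(n)$. This gives NP-hardness and the ETH bound.

A factor-$(1+\varepsilon)$ estimate of $\mathrm{OPT}$ determines $\mathrm{vc}(Q)$ within $1+O(\varepsilon n)$. Since $\mathrm{vc}(Q)\ge n/6$, APX-hardness follows. ∎

## 3. Families without forests

We glue many copies of one connected graph together. The difficulty is that pieces of different copies might combine into a forbidden graph. We define an order in which all such combinations are smaller than the graph we started from.

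### 3.1 An order on connected graphs

Let $J$ be 2-connected and let $M$ be a subgraph of $J$. A *step* from $M$ is a tree $X\subseteq J$ with at least one edge, with no edge in $M$, whose vertices in $M$ are exactly its leaves. The step is *flat* if $X$ is a path whose ends are adjacent in $M$.

The *price* of a step is $(1,|E(X)|)$ if it is flat, and $(0,|E(X)|)$ otherwise. Prices are compared lexicographically, and the symbol $\infty$ exceeds every price.

A *construction* in $J$ is a sequence $M_0\subset\dots\subset M_r$ of subgraphs, where $M_0$ is a cycle and each later term arises by adding a step. Its *code* is
$$(|V(M_0)|,\ \text{price}_1,\dots,\text{price}_r,\ \infty).$$
Let $\mathrm{code}(J)$ be the lexicographically least code of a construction in $J$. We call $J$ *weaker* than $J'$, and $J'$ *stronger* than $J$, if $\mathrm{code}(J)>\mathrm{code}(J')$.

In a 2-connected graph, every proper subgraph with at least three vertices has an ear, and an ear is a step. Appending it to a construction lowers the code. Therefore:

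> (∗) A proper 2-connected subgraph of a 2-connected graph is weaker than that graph.

A *block* will mean a maximal 2-connected subgraph; bridges are ignored. The *top blocks* of a connected graph with a cycle are its strongest blocks. The *profile* of a top block $Y$ is $(n_0,n_1,\dots)$, where $n_i$ is the number of top blocks at distance at most $i$ from $Y$.

Define a total order $\prec$ on isomorphism types of connected graphs by the following criteria, in order of priority.

1. Trees come before graphs with a cycle.
2. Among graphs with a cycle, those with weaker top blocks come first.
3. Next, those whose lexicographically greatest profile is smaller come first.
4. Next, graphs with fewer edges come first. Remaining ties are broken arbitrarily.

**Lemma 4.** If $J$ is a proper connected subgraph of a connected graph $J'$, then $J\prec J'$.

*Proof.* The graph $J$ has fewer edges, which settles the case where $J$ is a tree. Otherwise, by (∗), its top blocks are no stronger than those of $J'$. If they are equally strong, (∗) shows that they are top blocks of $J'$. Distances in $J$ are at least those in $J'$, so their profiles in $J$ are coordinatewise no larger than in $J'$. ∎

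### 3.2 Choosing where to glue

Suppose $\mathcal F$ contains no forest. Choose $H\in\mathcal F$ whose $\prec$-largest component $C$ is as small as possible. Then $C$ contains a cycle, and:

> (∗∗) A graph is $\mathcal F$-free if all its connected subgraphs on at most $h$ vertices are $\prec C$.

For a block $B$ of $C$ and $w\in V(B)$, let $C_w$ be the component of $C-E(B)$ containing $w$, rooted at $w$. Choose a top block $B$ and $u\in V(B)$ such that all other top blocks lie in $C_u$. To do so, take a leaf of the smallest subtree of the block tree that contains all top blocks. If there is only one top block, $u$ is arbitrary.

Call an edge $xy$ of $B$ *separating* if $B-\{x,y\}$ is disconnected.

**Lemma 5.** Some vertex $\tau_0\ne u$ of $B$ lies on no separating edge.

*Proof.* We may assume that a separating edge exists. Choose a separating edge $xy$ and a component $D$ of $B-\{x,y\}$ avoiding $u$, with $|D|$ minimum. Take any $\tau_0\in D$.

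Suppose $\tau_0z$ is separating. Then $z\in D\cup\{x,y\}$. Every component of $B-\{x,y\}$ is adjacent to both $x$ and $y$, so $B-D-z$ is connected. Hence some component of $B-\{\tau_0,z\}$ lies in $D\setminus\{\tau_0\}$, contradicting minimality. ∎

Fix such a vertex $\tau_0$, and two distinct neighbours $a_0,b_0$ of $\tau_0$ in $B$ with $b_0\neq u$.

### 3.3 Frames

A *frame* consists of a graph $\Sigma$ and, for each $\tau\in V(\Sigma)$, a simple graph $L_\tau$ on $N_\Sigma(\tau)$, such that:

- $\Sigma$ and all $L_\tau$ have girth greater than $2h+2$;
- every edge of every $L_\tau$ has an end that is a leaf of $\Sigma$.

Each edge $ab$ of $L_\tau$ gives one *corner* $\kappa=(a,\tau,b)$, written so that $a$ is a leaf. The *conflict graph* $Q_\Sigma$ has vertex set $E(\Sigma)$, and each corner $(a,\tau,b)$ makes $\tau a$ adjacent to $\tau b$.

Build $G_B$ from $\Sigma$ by adding, for each corner $\kappa=(a,\tau,b)$, a copy $B_\kappa$ of $B$. The path $a_0\tau_0b_0$ is identified with $a\tau b$, and all other vertices are new. By the girth condition, $ab\notin E(\Sigma)$ and the pair $\{a,b\}$ determines $\kappa$. So each $B_\kappa$ is induced, and each edge outside $\Sigma$ lies in exactly one $B_\kappa$.

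Build $G$ from $G_B$ as follows.

- For each $\kappa$ and each $w\in V(B)\setminus\{u\}$, attach a new copy of $C_w$ at the image of $w$ in $B_\kappa$.
- At every vertex that is an image of $u$, attach exactly **one** copy of $C_u$.

Each corner now has an induced copy $C_\kappa\supseteq B_\kappa$ of $C$. The copies of $C_u$ are pairwise disjoint. A copy of $C_u$ can serve several corners only if $u=a_0$, in which case it is attached at a leaf of $\Sigma$.

Fix a vertex cover of $Q_\Sigma$ and subdivide each of the corresponding edges of $\Sigma$ once. This turns $G_B$ and $G$ into $G_B'$ and $G'$. In every corner, at least one of $\tau a,\tau b$ is subdivided.

**Lemma 6.** Let $\kappa=(a,\tau,b)$, and let $X\subseteq G_B'$ have at most $h$ vertices. For each component of $X-V(B_\kappa)$, its $X$-neighbours in $V(B_\kappa)$ are contained in $\{\tau,a\}$ or in $\{\tau,b\}$.

*Proof.* Only $a,\tau,b$ can have neighbours outside $B_\kappa$. Suppose a component is adjacent to both $a$ and $b$. Suppressing subdivision vertices gives an $a$–$b$ path $P$ in $G_B$, of length at most $h$, with no internal vertex in $B_\kappa$. Its length is at least two, since $ab\notin E(\Sigma)$.

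Cut $P$ at its vertices in $\Sigma$. Each piece is an edge of $\Sigma-\tau$, or joins two vertices of a corner $\kappa'\ne\kappa$ through $B_{\kappa'}$. If the middle vertex of $\kappa'$ is not $\tau$, replace the piece by the corresponding subpath of that corner. Otherwise replace it by the corresponding edge of $L_\tau$. We obtain an $a$–$b$ walk of length at most $2h$ in $(\Sigma-\tau)\cup(L_\tau-ab)$.

Each maximal subwalk in $\Sigma-\tau$ starts and ends at neighbours of $\tau$. By the girth of $\Sigma$, it is closed. Removing these subwalks leaves an $a$–$b$ walk of length at most $h$ in $L_\tau-ab$. This contradicts the girth of $L_\tau$. ∎

**Lemma 7.** Every 2-connected subgraph $J\subseteq G_B'$ on at most $h$ vertices is weaker than $B$.

*Proof.* Let $M_0,\dots,M_r$ be a construction attaining $\mathrm{code}(J)$. We find a construction in $B$ with a smaller code.

Since $\Sigma$ has large girth, $M_0$ uses an edge outside $\Sigma$, say in $B_\kappa$ with $\kappa=(a,\tau,b)$. Suppose $M_0$ leaves $V(B_\kappa)$. By Lemma 6, each excursion can be replaced by the edge $\tau a$ or $\tau b$ of $B_\kappa$. The edge outside $\Sigma$ is retained, so the result is a cycle. It is shorter than $M_0$, and we are done.

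Otherwise let $M=M_i$ be the last term with all its vertices in $B_\kappa$. Then $M_0,\dots,M_i$ is a construction in $B_\kappa$. Moreover, $M$ misses an edge $\tau w$ of $B_\kappa$, namely a subdivided one. If $i=r$, adding an ear in $B_\kappa$ lowers the code. So let $X$ be the next step, which has a vertex outside $B_\kappa$. It suffices to find a cheaper step from $M$ in $B_\kappa$.

A component of $X-V(B_\kappa)$ contains no leaf of $X$. It therefore sends at least two edges to $V(B_\kappa)$, and their ends there are distinct because $X$ is a tree. By Lemma 6, the component is the interior of a path from $\tau$ to $a$ or $b$. Replace each such path by the corresponding edge. This gives a tree $\bar X\subseteq B_\kappa$ with the same leaves as $X$ and fewer edges.

If $\bar X$ has no edge in $M$, it is a step, and it is flat exactly when $X$ is. So it is cheaper than $X$.

Otherwise an edge of $\bar X$ lies in $M$. Both its ends are leaves, so $\bar X$ is this single edge, which is $\tau a$ or $\tau b$. Thus $X$ is flat and $\tau\in V(M)$. Any non-flat step is now cheaper, and we find one.

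If $w\in V(M)$, the edge $\tau w$ is a non-flat step. If not, let $D$ be the component of $B_\kappa-V(M)$ containing $w$, and let $A$ be its neighbourhood in $B_\kappa$. Then $\tau\in A$ and $|A|\ge2$. The set $A$ is not a pair of adjacent vertices: as $|V(M)|\ge3$, that pair would be a separating edge at $\tau$. Hence a tree with leaf set $A$ and nonempty interior in $D$ is a non-flat step. ∎

**Lemma 8.** Every connected subgraph $J\subseteq G'$ on at most $h$ vertices satisfies $J\prec C$.

*Proof.* Each block of $J$ lies in $G_B'$ or in one attached copy of some $C_w$. By Lemma 7 and (∗), it is weaker than $B$ unless it is the full image of a top block of $C$ in a copy of $C_u$. If $J$ has no block of the latter kind, we are done. Otherwise these blocks are exactly its top blocks.

Let $Y$ be one of them. Let $Y_0$ be the corresponding block of $C$, and put
$$d=\mathrm{dist}_C(Y_0,u)=\mathrm{dist}_C(Y_0,B).$$
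Every other copy of $C_u$ is at distance at least $d+1$ from $Y$. So for $i\le d$, the top blocks of $J$ within distance $i$ of $Y$ correspond to distinct top blocks of $C$, **other than $B$**, within distance $i$ of $Y_0$.

The profile of $Y$ is therefore at most that of $Y_0$ in each coordinate $i\le d$, and strictly smaller in coordinate $d$. This holds for every top block $Y$, so $J\prec C$. ∎

**Lemma 9.** After any $k$ subdivisions or deletions in $G$, there is a set of at most $k$ edges of $\Sigma$ that contains an edge of every corner $\kappa$ for which $C_\kappa$ has a touched edge.

*Proof.* For a touched edge of $\Sigma$, select that edge. For a touched edge in a copy of $C_u$ attached at a leaf of $\Sigma$, select the edge of $\Sigma$ at that leaf. Any other touched edge lies in just one $C_\kappa$; select either edge of that corner. ∎

### 3.4 Proof of Theorem 2

By Lemmas 4 and 8 and (∗∗), every disjoint union of copies of $G'$ and $R$ is $\mathcal F$-free. The same holds if the cover edges are deleted instead, because the result is a subgraph of $G'$. So for every frame and both operations, (Y) holds with cost $\mathrm{vc}(Q_\Sigma)$.

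**Bounded degree.** Given a subcubic graph $Q$, subdivide every edge $h$ times to obtain $P$. Call one internal vertex of each replacement path *special*. Obtain $\Sigma$ from $P$ as follows.

- At a non-special vertex $\tau$, add a leaf $a$. Let $L_\tau$ be the star joining $a$ to all $P$-neighbours of $\tau$.
- At a special vertex $\tau$ with $P$-neighbours $b,b'$, add leaves $a,a'$. Let $L_\tau$ be the path $b\,a\,a'\,b'$.

This is a frame. Its conflict graph is $Q$ with every edge subdivided $2h+2$ times, so
$$\mathrm{vc}(Q_\Sigma)=(h+1)|E(Q)|+\mathrm{vc}(Q).$$
The graph $G$ has linear size and bounded degree, and each vertex lies in $O(1)$ copies $C_\kappa$. In the setting of (N), every untouched $C_\kappa$ meets $W$. Lemma 9 then gives $\mathrm{vc}(Q_\Sigma)\le k+O(|W|)$. Lemma 3 applies.

**VC-hardness.** Let $Q$ have girth greater than $2h+2$. Take for $\Sigma$ the star with centre $\tau$ and leaf set $V(Q)$, and put $L_\tau=Q$. Then $Q_\Sigma\cong Q$.

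Take $N$ copies of $G$ and $N|V(Q)|+1$ copies of $R$. An optimal solution leaves a copy of $R$ untouched, so it makes all but at most $h$ copies of $G$ $C$-free. By Lemma 9,
$$(N-h)\,\mathrm{vc}(Q)\le\mathrm{OPT}\le N\,\mathrm{vc}(Q).$$
Let $N$ be a large constant. The following standard use of expanders removes the girth assumption and completes the proof. ∎

**Lemma 10.** Fix $g\ge3$ and $0<\delta<1$. From any graph $Q$ one can compute in polynomial time a graph $Q'$ of girth greater than $g$ and an integer $t\ge1$ with
$$(1-\delta)\,t\,\mathrm{vc}(Q)\le\mathrm{vc}(Q')\le t\,\mathrm{vc}(Q).$$

*Proof.* Let $n=|V(Q)|$. Take the least prime $p\equiv1\pmod4$ above $(4n/\delta)^2$, and the least prime $q\equiv1\pmod{4p^g}$. Both are polynomial in $n$, by Linnik's theorem. By quadratic reciprocity, $p$ is a square modulo $q$.

Lubotzky, Phillips and Sarnak [LPS] give an explicit $(p+1)$-regular graph on $\nu=q(q^2-1)/2$ vertices. It has girth at least $2\log_pq>g$, and all eigenvalues except the largest have absolute value at most $2\sqrt p$. Choose in it disjoint sets $V_x$, for $x\in V(Q)$, of size $t=\lfloor\nu/n\rfloor$. Let $Q'$ consist of the edges between $V_x$ and $V_y$ for $xy\in E(Q)$. The upper bound is immediate.

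By the expander mixing lemma, sets $A,A'$ with no edge between them satisfy $\sqrt{|A||A'|}\le2\nu/\sqrt p<\delta t$. So for any vertex cover of $Q'$, the vertices $x$ for which it contains more than $(1-\delta)t$ vertices of $V_x$ form a cover of $Q$. This gives the lower bound. ∎

## 4. Forests of type III

Theorem 2 proves Theorem 1(a) when $H$ has a cycle. Now let $H$ be a forest of type III. Let $T$ be a component of largest order among those that are neither subdivided stars nor subdivided bistars. No component of another isomorphism type contains $T$. We apply Lemma 3 with $C=T$; for (Y) it suffices to make $G'$ $T$-free.

### 4.1 The centre of T

Let $T^*$ be the smallest subtree containing all branching vertices. Its diameter $D$ is at least two. Put $j=\lfloor D/2\rfloor-1$, and obtain $Z$ from $T^*$ by deleting all leaves $j$ times. Then $Z$ has diameter two or three. Its one or two non-leaves are called *centres*. By construction:

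- **(Z1)** Every branching vertex of $T$ is within distance $j$ of $Z$.
- **(Z2)** Every vertex of $Z$ lies on a path of $T$ whose two ends are branching and at distance at least $j$ from that vertex.

A *segment* is a path between two branching vertices whose internal vertices have degree two in $T$. Let $\sigma$ be a longest segment containing an edge of $Z$, and let $\lambda$ be its length.

Let $c$ be a centre, chosen to be an end of $\sigma$ if possible. Let $z$ be a leaf of $Z$ adjacent to $c$. Let $c'$ be the other centre if there is one, and another leaf otherwise. Put $d=\deg_Z(c)\ge2$ and $d'=\deg_Z(c')$.

Let $U$ be the rooted tree of height $h$ in which vertices at depth at most $j$ have $h$ children and all other non-leaves have one child. Form $Z_\ell$ by attaching a copy of $U$ at every vertex of $Z$ and then replacing $cz$ by a path of length $\ell$, called the *long path*.

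**Lemma 11.** For $1\le\ell\le\lambda$, the tree $Z_\ell$ contains $T$.

*Proof.* It suffices to embed a subtree $T_0$, with $Z\subseteq T_0\subseteq T$, without using edges of the copies of $U$, so that the interior of the long path receives only internal vertices of a subpath of $\sigma$ in $T_0$. By (Z1), whatever hangs from another vertex of $T_0$ then fits into the copy of $U$ there. For $\ell=1$ take $T_0=Z$. Assume $\ell\ge2$.

Suppose $c$ is an end of $\sigma$. The first edge $cy$ of $\sigma$ lies in $Z$. Let $T_0$ be the union of $Z$ and the first $\ell$ edges of $\sigma$, and map these edges onto the long path. If $y$ is a leaf of $Z$, the rest of $T_0$ maps onto $Z-z$. If $y$ is the other centre, it has degree two in $T$. The rest of $T_0$ then consists of $d-1$ leaves at $c$, which also fit into $Z-z$.

Suppose instead that no centre is an end of $\sigma$. Some centre is internal to $\sigma$, and so both its edges lie in $\sigma$. Hence every centre is internal to $\sigma$, and $Z$ is a subpath of $\sigma$. Choose a subpath $P$ of $\sigma$ of length $\ell$ containing $cz$, and put $T_0=Z\cup P$. Map $P$ onto the long path. What remains is a path of at most $|E(Z)|-1$ edges at one end of $P$, which fits into $Z-z$. ∎

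### 4.2 The construction

**An assignment problem.** Let $Q$ be subcubic with $n$ vertices. For $x\in V(Q)$, let $S_x$ be the set of edges at $x$, padded to size four with new elements. For each element $e$ so far, add a new element $e^*$ and the set $\{e,e^*\}$.

A *pair* consists of two elements lying in a common set. Each element $v$ lies in $f_v\le3$ sets and in at most seven pairs. An *assignment* $\varphi$ sends each element to a set containing it. Let $\mathrm{split}(\varphi)$ count the pairs whose elements are sent to different sets.

If $n_x$ elements are sent to $S_x$, then
$$\mathrm{split}(\varphi)=\sum_{x}\Big(6-\binom{n_x}2+n_x\Big).$$
For $n_x=0,1,2,3,4$, the summand is $6,7,7,6,4$. The vertices with $n_x=4$ form an independent set. Every independent set can be realised in this way, with $n_x=0$ elsewhere. Therefore
$$\min_\varphi\mathrm{split}(\varphi)=4n+2\,\mathrm{vc}(Q).$$

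**The graph.** Define $\Gamma$ as follows.

- Take a vertex for each element, and two vertices $p_S,q_S$ for each set $S$.
- Make $S\cup\{p_S,q_S\}$ a clique for each $S$.
- Attach $d-2$ pendant vertices to each element and to each $p_S$.
- Attach $d'-1$ pendant vertices to each $q_S$.

Let $G_0$ be $\Gamma$ with a copy of $U$ attached at every vertex. It has bounded degree. Let $\beta$ be a constant bounding the size of its balls of radius $h+4$, and put $K=7\lambda\beta$.

Give weight $1$ to each element, $K$ to each $q_S$, $3K$ to each $p_S$, and $3K^2$ to every other vertex. The weight $\omega(e)$ of an edge is the product of the weights of its ends. Thus pairs have weight $1$, and for an element $v$ the edges $vq_S$ and $vp_S$ have weights $K$ and $3K$. All other edges have weight at least $3K^2$ and are called *heavy*.

Obtain $G$ by replacing each vertex of $G_0$ with a clique whose size is its weight, and each edge with a complete bipartite graph. Then $G$ has order $O(n)$ and bounded degree. Put
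$$\Phi(\varphi)=4K\lambda\sum_v(f_v-1)+\lambda\,\mathrm{split}(\varphi),\qquad k^*=\min_\varphi\Phi(\varphi).$$
This has the form required by Lemma 3, with $s=2\lambda$.

### 4.3 Proof of (Y)

Take an optimal $\varphi$. Let $F\subseteq E(\Gamma)$ consist of the split pairs and all edges $vp_S,vq_S$ with $v\in S\ne\varphi(v)$. Subdivide $\lambda$ times every edge of $G$ lying over $F$. The cost is $k^*$.

Suppose the result contains an induced copy of $T$. Note that $T$ has no *true twins*, that is, no two vertices with equal closed neighbourhoods.

*No vertex of $Z$ lies over a non-root vertex of a copy of $U$.* Suppose one does, at depth $i\ge1$. The copy of $T$ uses at most one vertex over each non-root vertex of $U$, and that vertex has at most one neighbour in the copy over its parent. So one half of the path given by (Z2), possibly of length zero, only descends. It ends in a branching vertex at depth at least $i+j>j$. But a vertex at that depth has at most two neighbours in the copy, a contradiction.

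*No edge of $Z$ lies on a replacement path.* Otherwise the segment containing that edge would contain the whole replacement path, which has length $\lambda+1$.

Hence $Z$ is an induced subgraph of the blow-up of $\Gamma-F$. Since $Z$ has no true twins, it is an induced subgraph of $\Gamma-F$ itself.

Each component of $\Gamma-F$ is a clique $\varphi^{-1}(S)\cup\{p_S,q_S\}$ with its pendant vertices. In an induced tree of this component, $q_S$ has degree at most $d'$, and every other vertex has degree at most $d-1$. So $c$ must map to $q_S$, giving $d\le d'$. Then $c'$ maps to another vertex, giving $d'\le d-1$. This contradiction proves (Y).

### 4.4 Proof of (N)

Let $G'$ have cost $k$, and let $G'-W$ be $T$-free. Independently choose a uniformly random representative of each clique. The representatives, together with the subdivision vertices on edges between them, induce a subdivision $G_0'$ of $G_0$. Let $t(e)$ be its number of subdivisions on $e$.

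An edge of $G$ over $e$ is selected with probability $1/\omega(e)$. We can therefore fix a choice with
$$\sum_e\omega(e)\,t(e)\le k.$$

A *defect* is a touched heavy edge, or a vertex of $W$ in $G_0'$. Locate each defect at its vertex of $G_0$ or at an end of its edge. An element is *bad* if a defect is located within distance $h+4$ of it in $G_0$, and *good* otherwise. Each defect makes at most $\beta$ elements bad.

Let $v$ be good and $v\in S$. We claim:

1. If $t(vq_S)=0$, and $w\ne q_S$ is a non-pendant $\Gamma$-neighbour of $v$ that is not adjacent to $q_S$ in $G_0'$, then $t(vw)\ge\lambda$.
2. If $t(vq_S)>0$, then $t(vp_S)\ge\lambda$.

To see this, let $(v,q_S,w)$ in the first case, and $(p_S,q_S,v)$ in the second, play the roles of $(c,c',z)$. Take these three vertices, the pendant vertices of the first two, and the copies of $U$ at all these vertices. Add the path replacing the edge in question, whose length we call $\ell$. Since $v$ is good, this is an induced $Z_\ell$ avoiding $W$. Lemma 11 forces $\ell>\lambda$, proving both claims.

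Call a good element $v$ *attached* if $t(vq_S)=0$ for some $S\ni v$. By the first claim, for every other set $S'\ni v$, both $vp_{S'}$ and $vq_{S'}$ are subdivided at least $\lambda$ times. So $S$ is unique, and we set $\varphi(v)=S$. Assign all other elements arbitrarily. We compare the weighted cost with $\Phi(\varphi)$.

- An attached element $v$ pays at least $4K\lambda(f_v-1)$ on its edges $vp_S,vq_S$.
- A split pair of attached elements pays at least $\lambda$, by the first claim and uniqueness.
- By the second claim, a good unattached element pays at least $3K\lambda f_v\ge4K\lambda(f_v-1)+K\lambda$. The surplus covers its at most seven pairs.
- A bad element causes a shortfall of at most $8K\lambda+7\lambda\le9K\lambda$.

A touched heavy edge pays at least $3K^2\ge9K\lambda\beta$, which covers the shortfall of all the elements it makes bad. Consequently
$$k\ge\Phi(\varphi)-9K\lambda\beta|W|\ge k^*-O(|W|).$$
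This proves (N) and completes the proof of Theorem 1(a). ∎

## 5. Forests of subdivided stars and bistars

We use the following observation from [PS].

> **Persistence.** An induced forest of subdivided stars and bistars survives, with the same central edges, every subdivision of an edge other than its central edges.

Indeed, if an edge on a pendant path is subdivided, we use the new vertex and drop the leaf at the end of that path.

### Proof of Theorem 1(b)

Assume $\Delta\ge2$. Let $\gamma=\gamma(H,\Delta)$ be the constant specified below. For every set $I$ of isomorphism types of components of $H$, and every set $E_0$ of at most $\gamma$ input edges, run this procedure on the input:

> While there is an induced subdivided bistar whose type is in $I$ and whose central edge is not in $E_0$, subdivide that central edge.

Central edges join branching vertices, so they are original edges, and each run has at most $m$ rounds. Return the cheapest $H$-free outcome, if there is one. The total time is polynomial.

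For correctness, let $G^*$ be an optimal $H$-free subdivision. Call a component type *scarce* if $G^*$ does not contain $h(\Delta+1)+1$ disjoint induced copies of it. Every copy of a scarce type is connected and meets a fixed maximal disjoint collection of such copies. Since degrees are bounded, the total number of copies of scarce types is at most a constant $\gamma(H,\Delta)$.

Consider the run in which $I$ is the set of scarce types and $E_0$ is the set of central edges of their induced copies in $G^*$. Throughout this run, $G^*$ is a subdivision of the current graph: if a chosen edge were untouched in $G^*$, persistence would put it in $E_0$. So the outcome costs at most the optimum.

Suppose the outcome contains an induced $H$. All central edges of its scarce components lie in $E_0\subseteq E(G^*)$. The union of these components therefore persists to $G^*$.

We now add the other components in $G^*$ one at a time. The closed neighbourhood of the part chosen so far has at most $h(\Delta+1)$ vertices, so it misses a copy of the next component. This produces an induced $H$ in $G^*$, a contradiction. ∎

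### Proof of Theorem 1(c)

Let $H$ have $r\ge2$ bistar components, and let $Q$ be triangle-free with $n$ vertices. To *decorate* a tree is to attach $h$ paths of length $h$ at each of its vertices.

For each $x\in V(Q)$, take a decorated edge $M_x$; this is a subdivided bistar. For distinct nonadjacent $x,y$, add all edges between $M_x$ and $M_y$. Call the resulting graph $G_1$. Let $G$ be the disjoint union of $G_1$, the subdivided-star components of $H$, and $r-2$ decorated copies of $K_{1,n}$. Then $G$ has $O(n)$ vertices. We show that its optimum is exactly $\mathrm{vc}(Q)$.

**Lower bound.** After fewer than $\mathrm{vc}(Q)$ subdivisions, there is an edge $xy\in E(Q)$ for which the central edges of $M_x$ and $M_y$ are untouched. Each $K_{1,n}$ also has an untouched edge. The graph $G$ has an induced $H$ with these $r$ central edges, and this copy persists.

**Upper bound.** Subdivide once the central edge of $M_x$ for every $x$ in a minimum vertex cover. A decorated $K_{1,n}$ does not contain two disjoint subdivided bistars. So it suffices to show that the modified $G_1$ has no two anticomplete induced subdivided bistars $Y_1,Y_2$.

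Let $I$ be the set of $x$ such that $Y_1$ contains an original vertex of $M_x$. Choose $y$ such that $Y_2$ contains an original vertex of $M_y$. Every $x\in I\setminus\{y\}$ is adjacent to $y$ in $Q$.

Suppose $|I|\ge2$. Since $Y_1$ is connected, $y\notin I$. Since $Q$ is triangle-free, $I$ is independent. The original vertices of $Y_1$ thus induce an acyclic join of at least two nonempty graphs, which is a star. Each original vertex has at most one subdivision neighbour. So $Y_1$ has at most one branching vertex, a contradiction.

Hence $Y_1$, and likewise $Y_2$, lies in a single modified $M_x$ and uses its untouched central edge. The two indices are distinct, adjacent in $Q$, and outside the cover. This is impossible.

To finish, apply the construction to subcubic graphs with every edge subdivided twice. This gives NP-hardness and the $2^{o(n+k)}$ lower bound. Lemma 10 gives VC-hardness, and hence APX-hardness. ∎

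## 6. Limits of the results

In Theorem 2, "no member is a forest" cannot be weakened to "every member has type III". Let $\mathcal F$ consist of all graphs on at most eight vertices that contain a three-vertex path of branching vertices. Every member has type III. A graph is $\mathcal F$-free exactly when its branching vertices induce a graph of maximum degree at most one. So $\mathcal F$-free Subdivision is solved by computing a maximum matching.

We have not optimised the degree bound $\Delta$. We also leave open whether, for type II, the $2^{o(n+k)}$ lower bound can be raised to $2^{o(n+m)}$. By Theorem 1(b), this would require instances of unbounded degree.
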